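\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\Cox{\hfill$\Box$\medskip}
\def\pf#1{\noindent{\sc Proof#1:}\ }
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\Q{{\bf Q}}
\def\R{\mathbb{R}}
\def\C{{\cal C}}
\def\J{{\cal J}}
\def\K{{\cal K}}
\def\HH{{\cal H}}
\def\EE{{\cal E}}
\def\G{{\cal G}}
\def\D{{\cal D}}
\def\one{{\bf 1}}
\def\ee{\epsilon}
\def\vp{\varphi}

\begin{document}
\begin{center}
{\large\bf A SHARP TEST FOR THE THORNS AVOIDED BY BROWNIAN MOTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent ABSTRACT:

How wide can an infinite body of revolution be if some copy of it is to miss a 3-dimensional Brownian path? Adelman, Burdzy and Pemantle showed that the radius $z\exp(-\log^{1/2+\ee}z)$ is possible, and that $z\exp(-c\log^{1/2}z)$ is not when $c$ is small. We prove that the second radius is possible exactly when $c\ge\sqrt2$, and that the directions of the axes then have dimension $2-4/c^2$. This follows from a dimension formula for all monotone thorns, together with a test that is necessary and sufficient under a mild regularity assumption.

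\section{Introduction}

Let $B$ be a Brownian motion in $\R^3$ with $B(0)=0$. Fix a continuous function $f:[0,\infty)\to(0,\infty)$, put $g(z)=z/f(z)$, and assume throughout that
\begin{equation}\label{hyp}
f\mbox{ and }g\mbox{ are nondecreasing and unbounded.}
\end{equation}
The {\em two-sided thorn} with profile $f$ is the set
$$\big\{(x,y,z): x^2+y^2+z^2\ge1,\ \sqrt{x^2+y^2}\le f(|z|)\big\},$$
and the {\em one-sided thorn} is its part in $\{z\ge0\}$. Following Adelman, Burdzy and Pemantle~\cite{ABP}, we call a thorn {\em avoided} if almost surely the range of $B$ is disjoint from some congruent copy of it. Our subject is the question:
\begin{center}
Exactly which thorns are avoided, and in how many directions?
\end{center}

The main theorem of~\cite{ABP}, Theorem~2.4 there, states under further geometric hypotheses that the two-sided thorn is avoided if
\begin{equation}\label{old}
\int^\infty\frac{dz}{z\log^2g(z)}<\infty .
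\end{equation}
It also states that the directions of avoided thorns centered at the origin then have dimension 2 with positive probability. Theorem~2.3 of the same paper gives non-avoidance for $g(z)=\exp(c\log^{1/2}z)$ with $c$ small. No later improvement of either bound is known to us.

We close the gap between these bounds. Theorem~\ref{dim} computes the dimension of the set of avoided directions for every $f$ satisfying~(\ref{hyp}). Theorem~\ref{test} gives a necessary and sufficient condition for avoidance whenever $\log g(z)/\log^{1/2}z$ has a limit in $[0,\infty]$. For instance, the two-sided thorn with
$$\log g(z)=\sqrt{2\log z}\,\Big(1-\frac a{(\log\log z)^2}\Big)$$
is avoided if and only if $a\le1/2$.

{\em Remarks:}

\noindent 1. Remark~1 of~\cite{ABP} leaves open whether any $f$ distinguishes one-sided from two-sided thorns. The choice $g(z)=\exp(c\log^{1/2}z)$ does so for every $c\in[1,\sqrt2)$.

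\noindent 2. Radial projection turns the question into a covering problem for Brownian motion on the sphere. Cover times of surfaces were found to first order in~\cite{DPRZ} and refined in~\cite{BK,BRZ,DRZ}. Those results concern the largest hole at a given time, whose location may change. Here one hole must persist at all times, and the critical constant is different. Analogues of~\cite{ABP} for dynamical random walk appear in~\cite{Hof,AH}.

\noindent 3. Several ideas below are borrowed. Restricting the path at all scales before taking second moments is the strategy of~\cite{DPRZ}, and we impose the restriction under a tilted measure as in~\cite{Ber}. The Dirichlet energy of the square root of an occupation density is the rate function of~\cite{DV}; square roots of excursion counts play the same role in~\cite{BK,BRZ}. The covariation in Section~5 is a pathwise relative of the term $\nabla h_1\cdot\nabla h_2$ in~\cite[Theorem~6.1]{ABP}. An integral equation resembling our test, with $r^{-2}$ in place of $r^{-1}$, governs branching random walk with a barrier~\cite{Jaf}.

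\medskip
The following notation is used in every section.
\begin{quote}
{\bf Notation.} Let $\kappa\in\{1,2\}$ be the number of sides of the thorn. Write $[x]=\max(x,0)$ if $\kappa=1$ and $[x]=|x|$ if $\kappa=2$. For a unit vector $v$, let $\C_v$ be the thorn rotated so that $(0,0,1)$ goes to $v$. Put
\begin{align*}
A&=\{v:\mbox{the range of $B$ misses some translate of }\C_v\},\\
A_0&=\{v:\mbox{the range of $B$ misses }\C_v\},\\
\vp(t)&=\log g(e^t).
\end{align*}
Hausdorff measure is $\HH^d$, with $\HH^0$ the counting measure. We discretize time and space by
$$t_j=j^8,\quad I_j=[t_{j-1},t_j],\quad \ell_j=t_j-t_{j-1},\quad s_k=k^3\ \ (k\in\mathbb Z).$$
The letter $C$ denotes finite constants that may change from line to line.
\end{quote}

Here is the idea. At angular resolution $e^{-s}$ there are about $e^{2s}$ directions, so no direction can show behavior at that resolution whose probability is much below $e^{-2s}$. Staying out of a thorn during $I_j$ has a cost, which the path may spread over the resolutions $s\le\vp(t_j)$. Our test says that the costs of all the intervals can be spread so as to respect the limit at every resolution.

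Section~2 states the results, derives them from one quantitative proposition, and moves the problem to the sphere. Section~3 proves the non-avoidance half of the proposition. Section~4 reduces the avoidance half to two lemmas. The probabilistic one is proved in Section~5, and Section~6 collects the arguments that need only calculus. Standard facts about stochastic calculus and one-dimensional diffusions can be found in~\cite{RY}.

\section{Main results}

A {\em test function} is a positive Borel function $r$ on a half-line $[T,\infty)$, $T\ge1$, such that $1/r$ is locally integrable. Define
$$\K r(t)=\int_T^t\frac{ds}{2r(s)},\qquad \J r(t)=r(t)+\K r(t).$$
Increasing $T$ lowers $\J r$ by a constant. Put
\begin{equation}\label{Lambda}
\Lambda=\Big(\inf_r\,\limsup_{t\to\infty}\frac{\J r(t)}{\vp(t)}\Big)^2\in[0,\infty],\qquad d_*=2-\frac{\kappa\Lambda}2 .
\end{equation}

\begin{thm}\label{dim}
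Assume~(\ref{hyp}). If $d_*<0$, then $A$ is almost surely empty. If $d_*=0$, then almost surely $A$ is empty or has Hausdorff dimension zero. If $d_*>0$, then the thorn is avoided and
$$\dim A=d_*\quad\mbox{almost surely.}$$
In the last case, if $g(1)>1$, then also $\dim A_0=d_*$ with positive probability.
\end{thm}

\begin{thm}\label{test}
Assume~(\ref{hyp}), and suppose that $\vp(t)/\sqrt t\to c\in[0,\infty]$. Then $\Lambda=4/c^2$. The thorn is avoided if and only if some test function satisfies
\begin{equation}\label{thetest}
r(t)+\int_T^t\frac{ds}{2r(s)}\le\frac2{\sqrt\kappa}\,\log g(e^t)\qquad\mbox{for all large }t.
\end{equation}
If there is no such function, then $A$ is almost surely empty.
\end{thm}

\begin{cor}\label{ex}
(i) Suppose $g(z)=\exp(c\log^{1/2}z)$ for large $z$. The thorn is avoided if and only if $c\ge\sqrt\kappa$, and then $\dim A=2-2\kappa/c^2$ almost surely.

(ii) Suppose $\log g(z)=\sqrt{\kappa\log z}\,(1-a(\log\log z)^{-2})$ for large $z$. The thorn is avoided if and only if $a\le1/2$.
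\end{cor}

\noindent{\em Remarks on the hypotheses:} Since $t/(2\vp(t)^2)\le\int_{t/2}^t\vp^{-2}$ for large $t$, condition~(\ref{old}) forces $c=\infty$. Thus the main theorem of~\cite{ABP} is contained in the case $\Lambda=0$, and its tangent circle hypothesis is not needed. Avoidance is left undecided only when $d_*=0$ and $\vp(t)/\sqrt t$ has no limit. Even then, the next proposition locates the threshold up to an error $O(\vp^{0.99})$ in $\vp$. None of the decimal exponents in this paper is optimized.

\begin{pr}\label{quant}
Let $0\le d<2$ and $\lambda=2(2-d)/\kappa$.

(i) Either $\HH^d(A)=0$ almost surely, or some test function satisfies $\J r\le\sqrt\lambda\,\vp+O(\vp^{0.9})$ as $t\to\infty$.

(ii) If some test function satisfies $\J r\le\sqrt\lambda\,\vp-\vp^{0.99}$ for large $t$, then $\HH^d(A)>0$ almost surely.

(iii) If $d_*>0$ and $g(1)>1$, then $\dim A_0\ge d_*$ with positive probability.
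\end{pr}

We need four facts about test functions. They are proved in Section~6, as is Corollary~\ref{ex}. Write $\psi(t)=t-t^{0.9}$.

\begin{lem}\label{calc}
Let $r$ be a test function.

(a) If $\J r\le M$ on an interval of length $\ell$, then $M^2\ge\ell/2$.

(b) We have $\limsup\J r(t)/\sqrt t\ge2$. If equality holds, then some test function $\tilde r$ satisfies $\J\tilde r(t)\le\J r(t)-t^{0.499}$ for large $t$.

(c) Some test function $\tilde r$ satisfies $\J\tilde r(t)\le\J r(\psi(t))+O(t^{0.45})$.

(d) If $\Lambda<\infty$, then the infimum in~(\ref{Lambda}) is attained.
\end{lem}

\pf{ of Theorem~\ref{dim}} Let $d\in[0,2)$. If $d>d_*$, then $\lambda<\Lambda$, and Proposition~\ref{quant}(i) gives $\HH^d(A)=0$ a.s. If $d<d_*$, then $\lambda>\Lambda$, and (ii) gives $\HH^d(A)>0$ a.s. The last assertion follows from (iii) and $A_0\subseteq A$. \Cox

\pf{ of Theorem~\ref{test}} The choice $r(t)=\sqrt t$ and Lemma~\ref{calc}(b) give $\Lambda=4/c^2$. If $c>\sqrt\kappa$, then (\ref{thetest}) holds with this $r$, and $d_*>0$. If $c<\sqrt\kappa$, then (\ref{thetest}) fails for every $r$, and $d_*<0$. Theorem~\ref{dim} settles both cases.

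Let $c=\sqrt\kappa$ and take $d=0$, so that $\lambda=4/\kappa$ and $\sqrt\lambda\,\vp\sim2\sqrt t$. If $A$ is not a.s.\ empty, Proposition~\ref{quant}(i) gives (\ref{thetest}) with an error $O(t^{0.45})$, which Lemma~\ref{calc}(b) removes. Conversely, if (\ref{thetest}) holds, the same lemma lets us subtract $t^{0.499}$ from its right side. Since $\vp^{0.99}=O(t^{0.495})$, Proposition~\ref{quant}(ii) applies. \Cox

We now pass to the sphere. By the skew-product decomposition~\cite[Section~7.15]{IM}, the path of $B$ after it first reaches modulus 1 is a time change of $e^{\xi_t}\Theta_t$, $t\ge0$. Here $(\xi_t-t)/\sqrt2$ is a standard linear Brownian motion, and $\Theta$ is the diffusion on the unit sphere generated by the spherical Laplacian, started from the uniform law. Put
$$X^v_t=\tanh^{-1}(\Theta_t\cdot v).$$
For fixed $v$, this is a stationary reversible diffusion on $\R$ with
\begin{equation}\label{gen}
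\mbox{generator }\ \cosh^2x\,\frac{d^2}{dx^2}\quad\mbox{ and invariant law }\ m(dx)=\frac{dx}{2\cosh^2x}.
\end{equation}
It is a local martingale in the filtration of $\Theta$, with $d\langle X^v\rangle=2\cosh^2X^v\,dt$. Define
$$\vp_+(t)=\vp(t+t^{2/3})+1,\qquad\vp_-(t)=\vp(t-t^{2/3}),$$
$$G_T=\{v:[X_t^v]\le\vp_-(t)\mbox{ for all }t\ge T\}.$$

\begin{lem}\label{red}
(a) Almost surely, every $v\in A$ satisfies $[X^v_t]\le\vp_+(t)$ for all large $t$.

(b) If $\P(\HH^d(G_T)>0)>0$ for some $T$, then $\HH^d(A)>0$ almost surely.

(c) If $g(1)>1$, $d>0$ and $\P(\dim G_T\ge d)>0$ for some $T$, then $\dim A_0\ge d$ with positive probability.
\end{lem}

\pf{} Work on the almost sure event $\xi_t=t+o(t^{2/3})$. Let $p=e^{\xi_t}\Theta_t$ have coordinate $z$ along $v$ and distance $\rho$ from the line $\R v$, so that $\sinh X_t^v=z/\rho$. Use primes for the coordinates of a second point $p'$.

(a) Suppose that $p'=p-w$ never lies in $\C_v$. If $t$ is large and $[X^v_t]\ge1$, then $|z|\ge|p|\tanh1$, $z'\sim z$ and $\rho'>f(|z'|)$. As $f\to\infty$, this gives $\sinh[X^v_t]\le(1+o(1))g(|z'|)$. Hence $[X_t^v]\le\log g(|z'|)+1\le\vp_+(t)$.

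(b) Let $O_v$ be the open 1-neighborhood of $\C_v$. If $p\in O_v$, choose $p'\in\C_v$ within distance 1 of $p$. Then $z'\sim z$, $|z|\sim|p|$ and $\rho\le(1+o(1))f(|z'|)$, uniformly in $v$ as $t\to\infty$. So $\exp[X_t^v]\ge(2-o(1))g(|z'|)>\exp\vp_-(t)$. It follows that
\begin{equation}\label{late}
\mbox{after a finite random time, $B$ stays outside }\textstyle\bigcup_{v\in G_T}O_v .
\end{equation}
We finish as in~\cite[Lemma~2.5]{ABP}. Let $A'_n$ be the set of $v$ for which $B[n,\infty)$ misses a translate of $O_v$. These $\sigma$-compact sets increase with $n$, and they all have the same law. The event $\bigcup_n\{\HH^d(A_n')>0\}$ is a tail event for the increments of $B$. By~(\ref{late}) its probability is positive, hence one. Therefore $\HH^d(A'_0)>0$ a.s., and $A_0'\subseteq A$.

(c) Let $\tau$ be the time at which $|B|$ first equals $L$. By~(\ref{late}), for a large fixed $L$ the compact set $\Sigma=\{v:B[\tau,\infty)\cap O_v=\emptyset\}$ has dimension at least $d$ with positive probability. On this event, compactness gives $v_0\in\Sigma$ such that $\dim(\Sigma\cap U)\ge d$ for every neighborhood $U$ of $v_0$.

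Join $0$ to $B(\tau)$ by moving first perpendicular to $v_0$ and then parallel to it. This path lies in the open ball of radius $L$, apart from its endpoint. It misses $\C_{v_0}$, because $f(0)<1$, $f$ is nondecreasing and $B(\tau)\notin\C_{v_0}$. So it misses the closed set $\C_U=\bigcup_{v\in U}\C_v$ whenever $U$ is a small enough closed cap containing $v_0$.

Countably many caps suffice. Hence, for one fixed $U$, with positive probability $\dim(\Sigma\cap U)\ge d$ and $B(\tau)$ can be joined to $0$ inside the ball without meeting $\C_U$. Given such a value of $B(\tau)$, the path $B[0,\tau]$ is independent of $\Sigma$ and misses $\C_U$ with positive probability. When it does, $\Sigma\cap U\subseteq A_0$. \Cox

\section{Proof of Proposition~\ref{quant}(i)}

\subsection{Bounding the energy in all directions}

For real $s$ put
$$V_s(x)=\frac{\cosh^2x}{\cosh^2(x-s)}=(\cosh s-\sinh s\,\tanh x)^{-2},$$
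a bounded positive function on $[-\infty,\infty]$. Define smoothed local times and their energy by
$$L_{j,k}(v)=\int_{I_j}V_{s_k}(X^v_t)\,dt,\qquad
Y_n(v)=\frac12\sum_{j=1}^n\sum_{k=-n}^{n-1}\frac{(\sqrt{L_{j,k+1}}-\sqrt{L_{j,k}})^2}{s_{k+1}-s_k}.$$
Note that $L_{j,0}=\ell_j$.

\begin{lem}\label{energy}
Let $0\le d<2$. Almost surely, every $v$ outside a set of $\HH^d$-measure zero satisfies $Y_n(v)\le(2-d)s_n+O(n^2\log n)$.
\end{lem}

\pf{} Fix $v$. Given real numbers $\alpha=(\alpha_{j,k})$, put
$$W_j=\frac12\sum_{k=-n}^{n-1}\frac{(1-e^{\alpha_{j,k}})V_{s_k}+(1-e^{-\alpha_{j,k}})V_{s_{k+1}}}{s_{k+1}-s_k},\qquad
Y^\alpha=\sum_{j=1}^n\int_{I_j}W_j(X_t^v)\,dt .$$
These are linearizations of $Y_n$, since for $a,b>0$ and real $\beta$,
\begin{equation}\label{lin}
(1-e^\beta)a+(1-e^{-\beta})b=a+b-2\sqrt{ab}\,\cosh\big(\beta-\tfrac12\log(b/a)\big)\le(\sqrt a-\sqrt b)^2 .
\end{equation}
We claim that
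\begin{equation}\label{FK}
\E\exp(Y^\alpha)\le1 .
\end{equation}
Let $F$ be a polynomial in $\tanh x$. Such functions form a core for~(\ref{gen}), whose eigenfunctions are the Legendre polynomials in $\tanh x$. With norms in $L^2(m)$ we have $\int V_sF^2dm=\|F(\cdot+s)\|^2$. By~(\ref{lin}), the triangle inequality and Cauchy--Schwarz,
$$\int W_jF^2dm\le\frac12\int\sum_k\frac{(F(x+s_{k+1})-F(x+s_k))^2}{s_{k+1}-s_k}\,m(dx)\le\frac12\int F'(x)^2dx .$$
The right side is the Dirichlet form of~(\ref{gen}). So the Feynman--Kac semigroup with potential $W_j$ consists of contractions of $L^2(m)$. Composing these for $j=1,\dots,n$, and using that $X_0^v$ has law $m$, gives~(\ref{FK}).

Next we discretize $\alpha$ and $v$. Let $n$ be large and $\eta=n^{-20}$. For $j,|k|\le n$, Cauchy--Schwarz gives $\sqrt{L_{j,k}}\le\sqrt{\ell_j}+\sqrt{2s_nY_n}$, whence
\begin{equation}\label{Lb}
L_{j,k}\le4n^8(1+Y_n).
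\end{equation}
Since $|\partial_s\log V_s|\le2$, the numbers $\frac12\log(L_{j,k+1}/L_{j,k})$ for the $2n^2$ terms of $Y_n$ lie in $[-3n^2,3n^2]$. Let each $\alpha_{j,k}$ range over the multiples of $\eta$ in this interval. There are at most $(7n^{22})^{2n^2}\le\exp(45n^2\log n)$ such arrays, and by~(\ref{lin}) and~(\ref{Lb}),
\begin{equation}\label{d1}
\max_\alpha Y^\alpha\ge Y_n(v)-Cn^{-30}(1+Y_n(v)).
\end{equation}
If $\theta$ is the angle between $\Theta_t$ and $v$, then $V_s(X_t^v)=(\cosh s-\sinh s\cos\theta)^{-2}$. The logarithmic derivative in $\theta$ is at most $2\sinh|s|\le e^{|s|}$ in absolute value, because $\sin\theta+\sinh s\cos\theta\le\cosh s$. So for $w$ in the cap $U$ of radius $\eta e^{-s_n}$ about $v$, we have $|\log(L_{j,k}(w)/L_{j,k}(v))|\le\eta$. With~(\ref{Lb}) this gives
\begin{equation}\label{d2}
Y_n(w)\le Y_n(v)+Cn^{-10}(1+Y_n(v)).
\end{equation}

Put $y_n=(2-d)s_n+50n^2\log n$, and call $U$ {\em bad} if $\sup_UY_n>y_n+2$. In that case $Y_n(v)>y_n+1$ by~(\ref{d2}), and then $\max_\alpha Y^\alpha>y_n$ by~(\ref{d1}). By~(\ref{FK}),
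$$\P(U\mbox{ is bad})\le\exp\big(-(2-d)s_n-5n^2\log n\big).$$
For each $n$, cover the sphere by $Cn^{40}e^{2s_n}$ such caps. The sum of $(\mbox{diam}\,U)^d$ over the bad caps of all generations has finite expectation. Hence the points lying in infinitely many bad caps form an $\HH^d$-null set almost surely. \Cox

\subsection{From energy to a test function}

Suppose it is not true that $\HH^d(A)=0$ a.s. By Lemmas~\ref{red}(a) and~\ref{energy}, we can fix an outcome, a direction $v$ and an index $j_0\ge2$ such that
$$Y_n(v)\le(2-d)s_n+O(n^2\log n),\qquad [X^v_t]\le\vp_+(t_j)\quad(t\in I_j,\ j\ge j_0).$$

We encode the local times as a path $\gamma(s)=(\gamma_j(s))_{j\ge1}$ in Hilbert space. For $k\ge0$ let
$$\delta^\pm_{j,k}=\big|\sqrt{L_{j,\pm(k+1)}}-\sqrt{L_{j,\pm k}}\big|.$$
Put $\delta_{j,k}=\delta^+_{j,k}$ if $\kappa=1$, and $\delta_{j,k}=(\delta^+_{j,k}+\delta^-_{j,k})/2$ if $\kappa=2$. Let $\gamma_j$ vanish on $[0,s_j]$ and increase linearly by $\delta_{j,k}$ on $[s_j+s_k,s_j+s_{k+1}]$, for each $k\ge0$. Only pieces with $j,k<n$ begin before $s_n$, so
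$$\int_0^{s_n}\|\gamma'\|^2\,ds\le\frac2\kappa Y_n\le\lambda s_n+O(n^2\log n).$$
By Cauchy--Schwarz, and since $s_n-s_{n-1}=O(n^2)$,
\begin{equation}\label{length}
\mbox{the length of }\gamma[0,S]\mbox{ is at most }\sqrt\lambda\,S+O(S^{3/4}).
\end{equation}

Let $k=k(j)$ be the least integer $k\ge j$ with $s_k\ge\vp_+(t_j)$, and put $b_j=s_j+s_{k+1}$. This sequence increases, and
\begin{equation}\label{bj}
b_j\le\vp_+(t_j)+O\big(\vp_+(t_j)^{2/3}+j^3\big).
\end{equation}
For $x\le s_k$ we have $V_{s_{k+1}}(x)\le\ee_j^2V_{s_k}(x)$, where $\ee_j=2e^{-3j^2}$. Thus $\sqrt{L_{j,k+1}}\le\ee_j\sqrt{L_{j,k}}$ for $j\ge j_0$, and
$$\sum_{i=0}^k\delta^+_{j,i}\ge\big|\sqrt{\ell_j}-\sqrt{L_{j,k}}\big|+(1-\ee_j)\sqrt{L_{j,k}}\ge(1-\ee_j)\sqrt{\ell_j}.$$
When $\kappa=2$ the same holds for $\delta^-$. In both cases $\gamma_j(b_j)\ge(1-\ee_j)\sqrt{\ell_j}$.

Put $h_j=(\sum_{i>j}\gamma_i(b_j)^2)^{1/2}$; the sum has finitely many nonzero terms. The projection of $\gamma$ on the coordinates $i\ge j$ has norm $h_{j-1}$ at $b_{j-1}$. At $b_j$ its norm is at least $(h_j^2+\ell_j)^{1/2}-\ee_j\sqrt{\ell_j}$. The difference is a lower bound for the length of $\gamma[b_{j-1},b_j]$. Since $\sum\ee_j\sqrt{\ell_j}<\infty$, (\ref{length}) yields
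$$\sum_{i=j_0}^j\Big(\sqrt{h_i^2+\ell_i}-h_{i-1}\Big)\le\sqrt\lambda\,b_j+O(b_j^{3/4}).$$
Define $r(t)=(h_j^2+t_j-t)^{1/2}$ on $[t_{j-1},t_j)$ for $j\ge j_0$. Direct integration shows that on this interval $\J r$ is constant, equal to $h_{j_0-1}$ plus the sum just displayed. Lemma~\ref{calc}(a), applied on $[t_{j_0-1},t_j)$, gives $j^4=O(b_j)$. By~(\ref{bj}), then, $j^4=O(\vp_+(t_j))$ and
$$\J r(t)\le\sqrt\lambda\,\vp_+(t_j)+O(\vp_+(t_j)^{3/4}),\qquad t_{j-1}\le t<t_j .$$

Finally, take $\tilde r$ from Lemma~\ref{calc}(c). If $t$ is large and $\psi(t)\in[t_{j-1},t_j)$, then $t_j+t_j^{2/3}\le t$, because $\ell_j\le8t_j^{7/8}$. Hence $\vp_+(t_j)\le\vp(t)+1$, and in particular $\sqrt t=O(\vp(t))$. Therefore $\J\tilde r\le\sqrt\lambda\,\vp+O(\vp^{0.9})$. \Cox

\section{Avoidance when a test function exists}

Parts (ii) and (iii) of Proposition~\ref{quant} both come from the next statement. Let $\nu$ be a bounded positive step function on $[0,\infty)$, with finitely many steps in each bounded interval, and put
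$$\Psi(s)=\int_0^s\nu,\qquad\Phi(s)=\frac\kappa2\int_0^s\nu^2 .$$

\begin{pr}\label{sphere}
Let $r$ be a test function and $(b_j)$ a positive nondecreasing sequence such that $\J r\le\Psi(b_j)$ on $I_j$ for all large $j$. Put $a_j=b_j^{0.98}$. Let $\D\subset[0,2)$ be a nonempty countable set such that $\Phi(s)\le(2-d)s+O(1)$ for each $d\in\D$. Then, for every large $j_0$, with positive probability the set
$$\Sigma=\{v:[X_t^v]\le a_j+b_j\mbox{ for all }t\in I_j,\ j\ge j_0\}$$
satisfies $\HH^d(\Sigma)>0$ for all $d\in\D$.
\end{pr}

\pf{ of Proposition~\ref{quant}(ii) and (iii)} For (ii) let $r$ be the given function, and for (iii) let it attain the infimum in~(\ref{Lambda}). In either case $\sqrt t=O(\vp(t))$ by Lemma~\ref{calc}(a). Take $\tilde r$ from Lemma~\ref{calc}(c), and for large $j$ put
$$\phi_j=\vp(\psi(t_j)),\qquad b_j=\phi_j-\phi_j^{0.98}.$$
For large $j$ we have $a_j+b_j\le\phi_j\le\vp_-$ on $I_j$. So $\Sigma\subseteq G_T$ with $T=t_{j_0-1}$.

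In case (ii), $\J\tilde r\le\sqrt\lambda\,\phi_j-\phi_j^{0.99}+O(\phi_j^{0.9})\le\sqrt\lambda\,b_j$ on $I_j$ for large $j$. Apply Proposition~\ref{sphere} with $\nu\equiv\sqrt\lambda$ and $\D=\{d\}$, and then Lemma~\ref{red}(b).

In case (iii), $\J\tilde r\le(\sqrt\Lambda+\ee_j)b_j$ on $I_j$ for some positive $\ee_j\downarrow0$. Let $\nu(s)=\sqrt\Lambda+\ee_j$, where $j$ is the first index with $b_j\ge s$. Then $\Psi(b_j)\ge(\sqrt\Lambda+\ee_j)b_j$ and $\Phi(s)/s\to2-d_*$. Apply Proposition~\ref{sphere} with $\D$ the set of rationals in $[0,d_*)$, and then Lemma~\ref{red}(c). \Cox

Assume from now on the hypotheses of Proposition~\ref{sphere}. Lemma~\ref{calc}(a) gives $j^4=O(b_j)$. Fix $j_0$ so large that $r$ is defined at $T=t_{j_0-1}$, and that for all $j\ge j_0$ we have $a_j\ge j$ and $\J r\le\Psi(b_j)$ on $I_j$. Let
$$D_j=\{x\in\R:[x]<a_j+b_j\}.$$
Let $\Sigma_J$ be the compact set defined like $\Sigma$, but using only $j_0\le j\le J$.

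The first lemma distributes the costs. We shall make $X^v$ spend its time during $I_j$ roughly according to $u_j^2\,dm$.

\begin{lem}\label{prof}
There are continuous piecewise linear functions $u_j:\R\to[0,1]$, $j\ge j_0$, with the following properties.

(a) $u_j$ is a nonincreasing function of $[x]$, equals $1$ for $[x]\le a_j$, and is positive exactly on $D_j$. Also $u_j\le u_{j+1}$.

(b) The numbers $\omega_j=\sup|u_j'|$ satisfy $\ell_j\omega_j^2\le C$.

(c) For all $S\ge1$,
$$\frac12\sum_j\ell_j\int_{[x]\le S}u_j'(x)^2\,dx\le\Phi(S-\tfrac12S^{0.98}).$$
\end{lem}

The second lemma supplies the moment estimates. Let $\theta(v,w)$ be the angle between $v$ and $w$ if $\kappa=1$, and the angle between the lines they span if $\kappa=2$. Put
$$\Gamma_n=\Phi(s_n-\tfrac12s_n^{0.98})+s_n^{0.97}.$$

\begin{lem}\label{mom}
For $J\ge j_0$ there are random variables $M_J(v)\ge0$, jointly measurable in $v$ and the path and vanishing unless $v\in\Sigma_J$, such that $\E M_J(v)\ge1/2$ and
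$$\E\,M_J(v)M_J(w)\le Ce^{\Gamma_n}\qquad\mbox{whenever }n\ge2\mbox{ and }\theta(v,w)\ge4e^{-s_{n-1}}.$$
The constant $C$ does not depend on $J,n,v,w$.
\end{lem}

\pf{ of Proposition~\ref{sphere}} Let $\mu_J$ have density $M_J$ with respect to normalized area, and write ${\rm En}_d(\mu)=\iint|v-w|^{-d}\mu(dv)\mu(dw)$. Classify pairs $(v,w)$ by the least $n\ge2$ with $\theta(v,w)\ge4e^{-s_{n-1}}$. Class $n$ has measure at most $Ce^{-2s_{n-2}}$, so
$$\E\,{\rm En}_d(\mu_J)\le C\sum_{n\ge2}\exp(-2s_{n-2}+ds_{n-1}+\Gamma_n).$$
For $d\in\D$ the exponent is at most $O(n^2)+n^{2.91}-(1-d/2)n^{2.94}$, and the series converges. Choose weights $c_d>0$ so that $\sum_{d\in\D}c_d\,{\rm En}_d(\mu_J)$ has expectation bounded in $J$.

The total mass of $\mu_J$ has mean at least $1/2$. Its square is at most $4\,{\rm En}_d(\mu_J)$, so its second moment is bounded. By the Paley--Zygmund and Markov inequalities there are $p>0$ and $C'$ such that, for every $J$, with probability at least $p$ the mass is between $1/4$ and $C'$ and $\sum_dc_d\,{\rm En}_d(\mu_J)\le C'$. With probability at least $p$ this happens for infinitely many $J$. A weak limit point along those $J$ is a nonzero measure on $\bigcap_J\Sigma_J=\Sigma$. By lower semicontinuity it has finite $d$-energy for each $d\in\D$. A set carrying a nonzero measure of finite $d$-energy has positive $\HH^d$-measure~\cite[Theorem~4.27]{MP}. \Cox

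\section{Martingale methods}

This section proves Lemma~\ref{mom}. In an integral over time, $j$ always denotes the index of the interval $I_j$ containing the current time.

\subsection{The tilted diffusion}

On $D_j$ put $q_j=u_j'/u_j$. Let $Z_j=\int u_j^2dm$, and note that $1\ge Z_j\ge\tanh a_j\ge1/2$. Let $\Q$ be the law of the diffusion $(X_t)_{t\ge T}$ that starts from $u_{j_0}^2m/Z_{j_0}$ and has generator
$${\cal L}_jF=\cosh^2x\,(F''+2q_jF')=\cosh^2x\ u_j^{-2}(u_j^2F')'$$
during $I_j$. Because $u_j$ is Lipschitz and bounded, the scale function $\int u_j^{-2}$ is infinite at both ends of $D_j$. So the process stays in $D_j$ during $I_j$, and $u_j^2m$ is invariant for ${\cal L}_j$. Since $u_j\le u_{j+1}$, induction on $j$ gives
\begin{equation}\label{dom}
\Q(X_t\in dx)\le\frac{u_j(x)^2}{Z_{j_0}}\,m(dx)\le\frac{u_j(x)^2}{\cosh^2x}\,dx,\qquad t\in I_j .
\end{equation}
Under $\Q$, the local martingale part $\tilde X$ of $X$ satisfies $d\tilde X=dX-2q_j(X)\cosh^2X\,dt$.

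Let $\zeta$ be the first time $t\ge T$ such that $t\in I_j$ and $X_t\notin D_j$ for some $j\ge j_0$. For $t<\zeta$ and $S\ge1$ define
$$N_t=\int_T^tq_j(X)\,dX,\qquad N^S_t=\int_T^t\one_{[X]\le S}\,q_j(X)\,dX,$$
$$\Xi^S_t=\int_T^t\one_{[X]>S}\,\frac{\omega_j|u_j'(X)|}{u_j(X)^2}\cosh X\,dt' .$$
Write $\EE(N)=\exp(N-\frac12\langle N\rangle)$. When $X=X^v$ under $\P$, the density of $\Q$ on paths up to time $t$ is
\begin{equation}\label{gir}
Z_{j_0}^{-1}u_{j_0}(X_T)^2\,\EE(N)_t\,\one_{t<\zeta}.
\end{equation}
To see this, apply Girsanov's theorem up to the exit from compact subintervals of the $D_j$. Then let the subintervals increase, using $\Q(\zeta=\infty)=1$.

\begin{lem}\label{good}
There is a constant $K$ such that, for every $t\ge T$, the event
$$\G_t=\big\{\log\EE(N^{s_n})_t\le\Gamma_n+K\ \mbox{ and }\ \Xi_t^{s_n}\le Ke^{-s_{n-1}}\ \mbox{ for all }n\ge1\big\}$$
has $\Q$-probability at least $1/2$.
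\end{lem}

\pf{} All expectations and norms in this proof refer to $\Q$. By~(\ref{dom}), Lemma~\ref{prof} and $a_j\ge j$,
$$\E\,\Xi^S_\infty\le\sum_j\ell_j\omega_j^2\int_{[x]>\max(S,j)}\frac{dx}{\cosh x}\le CSe^{-S}.$$
Hence $\sum_ne^{s_{n-1}}\Xi_\infty^{s_n}$ is finite almost surely. It remains to show that
\begin{equation}\label{goal}
\sup_n\,\sup_t\,\big(\log\EE(N^{s_n})_t-\Gamma_n\big)<\infty\qquad\Q\mbox{-almost surely.}
\end{equation}

Fix $S\ge1$ and put
$$W_j(x)=\one_{[x]\le S}\,q_j(x)^2\cosh^2x,\qquad U_t=\int_T^tW_j(X)\,dt'.$$
Then $\log\EE(N^S)=\tilde N+U$, where $\tilde N=\int\one_{[X]\le S}\,q_j(X)\,d\tilde X$ has quadratic variation $2U$. By~(\ref{dom}) and Lemma~\ref{prof}(c), $\E U_\infty\le CS$. Doob's inequality gives
\begin{equation}\label{doob}
\big\|\sup_t|\tilde N_t|\big\|_2\le CS^{1/2}.
\end{equation}

The equilibrium mean of $W_j$ is
$$\bar W_j=\frac1{Z_j}\int W_ju_j^2\,dm=\frac1{2Z_j}\int_{[x]\le S}u_j'^2\,dx\le2\omega_j .$$
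Since $1-Z_j\le2e^{-2j}$, the series $\sum_j\ell_j(1-Z_j)\bar W_j$ is bounded uniformly in $S$. So Lemma~\ref{prof}(c) gives
\begin{equation}\label{mean}
\sum_j\ell_j\bar W_j\le\Phi(S-\tfrac12S^{0.98})+C .
\end{equation}

To bound the fluctuation of $U_\infty$, solve ${\cal L}_jF=W_j-\bar W_j$ on $D_j$ by
$$F(0)=0,\qquad u_j(x)^2F'(x)=2\int_{D_j\cap(-\infty,x)}(W_j-\bar W_j)\,u_j^2\,dm .$$
The integral over all of $D_j$ is zero. Up to sign, we may therefore integrate over the part of $D_j$ that $x$ separates from the origin. On that part, $u_j\le u_j(x)$, the integral of $u_j'^2$ is at most $\omega_ju_j(x)$, and the $m$-measure is at most $e^{-2|x|}$. This gives the first of the bounds
$$u_j(x)|F'(x)|\le C\omega_j\big(\one_{|x|\le S}+e^{-2|x|}\big),\qquad u_j(x)|F(x)|\le C\omega_j|x|,$$
and the second follows by integration and the monotonicity of $u_j$.

As $F'$ is locally Lipschitz, It\^o's formula applies:
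$$\int_{I_j}(W_j(X)-\bar W_j)\,dt=F(X_{t_j})-F(X_{t_{j-1}})-\int_{I_j}F'(X)\,d\tilde X .$$
By~(\ref{dom}), the first two terms on the right have second moments at most $C\omega_j^2$. The third has second moment at most $2\ell_j\int F'^2u_j^2\,dx\le CS$. Now $W_j$ vanishes unless $a_j<S$. Since $j^{3.92}=O(a_j)$, this leaves at most $CS^{0.26}$ indices. By Minkowski's inequality,
\begin{equation}\label{fluct}
\Big\|U_\infty-\sum_j\ell_j\bar W_j\Big\|_2\le CS^{0.76}.
\end{equation}

From (\ref{doob})--(\ref{fluct}) and Chebyshev's inequality, $\sup_t\log\EE(N^{s_n})_t$ is finite almost surely and exceeds $\Gamma_n$ with probability $O(s_n^{-0.42})=O(n^{-1.26})$. The Borel--Cantelli lemma gives~(\ref{goal}). \Cox

\subsection{Two directions}

\pf{ of Lemma~\ref{mom}} A superscript $v$ indicates that a functional is evaluated on $X^v$. Put $t=t_J$, and let $M_J(v)$ be the density~(\ref{gir}) for $X^v$ times the indicator of $\G^v_t$. The stochastic integrals can all be written against the martingale part of $\Theta$, with integrands that are Borel in $v$, so they have jointly measurable versions~\cite{SY}. Clearly $M_J(v)=0$ unless $v\in\Sigma_J$, and $\E M_J(v)=\Q(\G_t)\ge1/2$.

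Suppose $\theta(v,w)\ge4e^{-s_{n-1}}$. The inequality $[X^v]>s$ puts $\Theta$ within angle $2e^{-s}$ of $v$, or of $\pm v$ when $\kappa=2$. So $[X^v]$ and $[X^w]$ never exceed $s_{n-1}$ simultaneously.

Let $N^*=N^v-N^{s_n,v}$ be the part of $N^v$ accumulated while $[X^v]>s_n$. At those times $[X^w]\le s_{n-1}<[X^v]$, so $u_j(X^w)\ge u_j(X^v)$. Recall also that $q_j$ vanishes on the negative axis when $\kappa=1$. At those times, therefore,
$$|q_j(X^w)|\cosh X^w\le e^{s_{n-1}}\,\omega_j/u_j(X^v).$$
The Kunita--Watanabe inequality gives $|d\langle X^v,X^w\rangle|\le2\cosh X^v\cosh X^w\,dt$. So on the event $\G_t^v\cap\{t<\zeta^v\wedge\zeta^w\}$,
$$\langle N^*,N^w\rangle_t\le2e^{s_{n-1}}\,\Xi_t^{s_n,v}\le2K .$$
The martingales $N^{s_n,v}$ and $N^*$ have zero covariation. Hence, on the same event,
\begin{align*}
\EE(N^v)_t\,\EE(N^w)_t&=\EE(N^{s_n,v})_t\ \EE(N^*+N^w)_t\ \exp\langle N^*,N^w\rangle_t\\
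&\le e^{\Gamma_n+3K}\,\EE(N^*+N^w)_t .
\end{align*}
Up to time $\zeta^v\wedge\zeta^w$, the process $\EE(N^*+N^w)$ is a positive $\P$-local martingale started at 1. By localization and Fatou's lemma, $\E[\EE(N^*+N^w)_t;\,t<\zeta^v\wedge\zeta^w]\le1$. The initial densities in~(\ref{gir}) are at most 2, so $\E M_J(v)M_J(w)\le4e^{3K}e^{\Gamma_n}$. \Cox

\section{Deterministic proofs}

\pf{ of Lemma~\ref{prof}} Restrict $r$ to $[T,\infty)$. Redefine $b_{j_0-1}=0$, put $h_{j_0-1}=0$, and set recursively
$$R_j=h_{j-1}+\Psi(b_j)-\Psi(b_{j-1}),\qquad h_j=\sqrt{R_j^2-\ell_j}.$$
We show by induction that $h_j$ is well defined and that $h_j\ge\Psi(b_j)-\K r(t_j)$. This holds for $j=j_0-1$. On $I_j$, the function $\rho=\Psi(b_j)-\K r$ is at least $r$, so $(\rho^2)'=-\rho/r\le-1$ almost everywhere. The inductive hypothesis says that $R_j\ge\rho(t_{j-1})$. Hence $R_j^2-\ell_j\ge\rho(t_j)^2>0$. This completes the induction and shows that $h_j>0$ for $j\ge j_0$.

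Put $p_{j_0}=1$ and $p_{j+1}=p_jh_j/R_j$. Define a continuous, strictly increasing function $H$ by $H(0)=0$ and $H'=\nu/p_j$ on $(b_{j-1},b_j)$. Another induction gives $H(b_j)=R_j/p_j=h_j/p_{j+1}$. Consequently
$$\frac{\ell_j}{H(b_j)^2}=p_j^2-p_{j+1}^2 .$$
For $s\in(b_{i-1},b_i)$, summing over $j\ge i$ shows that
\begin{equation}\label{point}
\sum_{j:\,b_j>s}\ell_j\,\frac{H'(s)^2}{H(b_j)^2}\le\nu(s)^2 .
\end{equation}
Now define
$$u_j(x)=\Big(1-\frac{H(([x]-a_j)^+)}{H(b_j)}\Big)^+ .$$
Property (a) holds because $a_j$ and $b_j$ are nondecreasing. Property (b) follows by keeping one term of~(\ref{point}).

The integral of $u_j'^2$ in (c) involves $H'(s)$ only for $s\le\min(b_j,S-a_j)$. This minimum is at most $S-\frac12S^{0.98}$, since either $b_j\le S/2$ or $a_j\ge\frac12S^{0.98}$. Each $s$ corresponds to $\kappa$ values of $x$, so integrating~(\ref{point}) gives (c). \Cox

\pf{ of Lemma~\ref{calc}} (a) We have $r\le M$ on the interval, so $\K r$ grows by at least $\ell/(2M)$ across it. Also $0\le\K r\le M$ there.

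(b) Suppose $\limsup\J r/\sqrt t\le2$, and let $a=\limsup r/\sqrt t$. For each $a'>a$ we have $\liminf\K r/\sqrt t\ge1/a'$. Thus $a>0$ and $a+1/a\le\limsup\J r/\sqrt t\le2$. This forces $a=1$ and equality throughout.

Now let $\beta=0.499$ and $\tilde r=r+Mt^\beta$. Since $a=1$,
$$\frac1{2r}-\frac1{2\tilde r}=\frac{Mt^\beta}{2r\tilde r}\ge\big(\tfrac12-o(1)\big)Mt^{\beta-1}.$$
So $\J\tilde r-\J r\le Mt^\beta(1-1/(2\beta)+o(1))$. As $2\beta<1$, a large $M$ gives the claim.

(c) For large $t$ put $\tilde r(t)=r(\psi(t))+t^{0.45}$. Since $0<\psi'<1$,
$$\frac1{2\tilde r(t)}\le\frac{\psi'(t)}{2r(\psi(t))}+\frac{1-\psi'(t)}{2t^{0.45}} .$$
The last term is $O(t^{-0.55})$, and the claim follows on integrating.

(d) Choose test functions $r_k$ with $\limsup_t\J r_k/\vp\to\sqrt\Lambda$, and extend each to $[1,\infty)$ by the value 1. If $1/r=(1-\theta)/r_k+\theta/r_{k+1}$ with $0\le\theta\le1$, then
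$$\K r=(1-\theta)\K r_k+\theta\K r_{k+1},\qquad r\le(1-\theta)r_k+\theta r_{k+1}.$$
Insert these functions, for $\theta=1/k,\dots,(k-1)/k$, between $r_k$ and $r_{k+1}$, and relabel. We then have $\ee_k\to0$ and times $T_k$ such that
$$\J r_k\le(\sqrt\Lambda+\ee_k)\vp\quad\mbox{and}\quad|\K r_k-\K r_{k-1}|\le\ee_k\vp\qquad\mbox{on }[T_k,\infty),\ k\ge2.$$
Increase the $T_k$ so that $\vp(T_{k+1})\ge2\vp(T_k)>0$, and let $r=r_k$ on $[T_k,T_{k+1})$. On that interval,
$$\J r\le\J r_k+\sum_{i=2}^k\ee_i\vp(T_i)=\J r_k+o(\vp(T_k)).$$
Hence $\limsup\J r/\vp\le\sqrt\Lambda$. \Cox

\pf{ of Corollary~\ref{ex}} Part (i) follows from Theorems~\ref{dim} and~\ref{test}, because $r=\sqrt t$ satisfies~(\ref{thetest}) when $c\ge\sqrt\kappa$. For (ii), write $x=\log t$. Condition~(\ref{thetest}) becomes
\begin{equation}\label{second}
\J r(t)\le\sqrt t\,(2-2a/x^2).
\end{equation}
The function $r=\sqrt t\,x^2/(x^2-x+2)$ on $[e,\infty)$ has $\K r=\sqrt t\,(1-1/x)$, and
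$$\J r=\sqrt t\,\Big(2-\frac{x+2}{x(x^2-x+2)}\Big)\le\sqrt t\,\Big(2-\frac1{x^2}\Big).$$
So the thorn is avoided when $a\le1/2$.

Suppose that $a>1/2$ and that some $r$ satisfies~(\ref{second}) for large $t$. Regard $y=1-\K r/\sqrt t$ as a function of $x$. Then $y\le1$ and $0<r/\sqrt t\le1+y-2a/x^2$. For almost every large $x$,
$$2y'=1-y-\frac{\sqrt t}r\le1-y-\frac1{1+y-2a/x^2}\le-\frac{y^2}{1+y}-\frac{2a}{x^2(1+y)^2}.$$
Thus $y$ is strictly decreasing and bounded. Its limit must be 0, since otherwise $y'$ would stay below a negative constant. In particular $y>0$.

Fix $\theta\in(0,1)$ with $2a\theta^2>1$. For large $x$, the positive function $p=xy$ satisfies
$$xp'=p+x^2y'\le p-\frac\theta2p^2-\theta a\le\frac1{2\theta}-\theta a<0 .$$
Integrating gives $p\to-\infty$, a contradiction. By Theorem~\ref{test}, the thorn is not avoided. \Cox

\end{document}
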